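\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
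\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Multiplicative Functionals of Probability Measures on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(G)$ be the convolution semigroup of Radon probability measures on a
topological group $G$. We determine all weakly continuous homomorphisms of
$P(G)$ into the multiplicative semigroup of complex numbers, with no
assumption of linearity, if $G$ is abelian, or locally compact and either
almost connected or of type~I. The modulus of such a homomorphism is a product
of positive powers of absolute determinants of Fourier coefficients, taken
over a countable closed set of finite dimensional unitary representations. We
also describe its phase explicitly.

For $G=\R$ this completes theorems of Hal\'asz and Mattner, which cover the
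homomorphisms without zeros. Along the way we extend Hal\'asz's theorem to all
topological groups.
\end{abstract}

\section{Introduction}\label{sec:1}

If $G$ is a Hausdorff topological group, then the Radon probability measures
on $G$ form a monoid $P(G)$ under convolution. We call
$\phi\colon P(G)\to\C$ a {\it semicharacter} if it is weakly continuous, not
identically zero, and satisfies
\[ \phi(\mu*\nu)=\phi(\mu)\phi(\nu)\quad\text{for}\quad \mu,\nu\in P(G). \]
For $G=\R^d$, each value $\hat\mu(t)$ of the characteristic function is a
semicharacter, and the use of characteristic functions in limit theorems rests
on this fact. To find all functionals with these properties is a basic problem
of the algebraic theory of distributions, in the sense of Ruzsa and Sz\'ekely
\cite{RS88}.

Two extreme cases are understood. Semicharacters given by integration against
a function are Fourier coefficients, a result going back to Lukacs
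\cite{Lu52}. On the other hand, a theorem of Hal\'asz asserts that the
constant $1$ is the only semicharacter of $P(\R)$ with values in the unit
circle (see \cite{RS88}, \cite{Ma99}). Mattner \cite{Ma04} proved more
generally that a homomorphism of $P(\R)$ into a Hausdorff group is trivial if
it is continuous for the total variation metric. These theorems leave out the
non-linear semicharacters with zeros. As far as we know, their classification
has remained open even for $G=\R$ and $G=\Z$.

Here we solve this problem for all abelian topological groups, all almost
connected locally compact groups and all locally compact groups of type~I. For
$G=\R^d$, the semicharacters turn out to be precisely the functions
\begin{equation}\label{eq:intro}
\phi(\mu)=\prod_{t\in E\setminus\{0\}}|\hat\mu(t)|^{m_t}\cdot
e^{iS(\log|\hat\mu|)}\cdot
\prod_{j=1}^n\frac{\hat\mu(t_j)}{|\hat\mu(t_j)|},
\end{equation}
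read as $0$ if $\hat\mu$ has a zero in $E$. In this formula $E\subseteq\R^d$
is a countable compact symmetric set containing $0$, the exponents $m_t$ are
positive and summable, $S$ is a real even pseudomeasure on $E$, and
$t_1,\dots,t_n\in E$. For non-abelian groups, the numbers $\hat\mu(t)$ are
replaced by the determinants $\det\rho(\mu)$, where $\rho$ is a finite
dimensional irreducible unitary representation. Infinite dimensional
representations make no contribution.

We proceed in the following order. Section~\ref{sec:2} fixes the notation and
explains how semicharacters extend to signed measures. Section~\ref{sec:3}
needs no hypothesis on $G$. Its central result, Theorem~\ref{thm:abelian},
attaches to each abelian subgroup a countable closed set of characters. From
it we deduce that a semicharacter has a kernel in $G$, and that Hal\'asz's
theorem holds for every topological group. In Section~\ref{sec:4} we construct
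the products of determinants and state the classification
(Theorem~\ref{thm:main}). Its proof occupies Section~\ref{sec:5}. We first
treat finite extensions of products of an abelian and a compact group, and
then show that, under our hypotheses, the quotient by the kernel is such a
group. The phase factors are computed in Section~\ref{sec:6}.
Section~\ref{sec:7} contains formula~\eqref{eq:intro} and an example in which
$S$ is not a measure.

Our results have a precursor in the work of Turowicz \cite{Tu47} and Bourgin
\cite{Bo50} on continuous multiplicative functionals on $C(X,\R)$, where
products over countable closed sets already appear. The norm of a group
algebra is not controlled by the supremum of the Fourier transform, which is
why pseudomeasures enter in our situation. The passage to signed measures
through convolution quotients is due to Ruzsa and Sz\'ekely \cite{RS83}, and
Mattner \cite{Ma99} refined it so that it preserves continuity. We use a
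variant of their method in which the denominators avoid the zeros of $\phi$.

There is also a literature on characterizations of the Fourier transform by
the convolution theorem. We refer to \cite{Ja10} for linear maps and to
\cite{AAM08}, \cite{AFM11} for non-linear bijections. Real valued additive
functionals which are monotone instead of continuous are studied in
\cite{FMT19} and \cite{MPST24}.

\section{Preliminaries}\label{sec:2}

All topological groups are Hausdorff. We write $M(G)$ for the {\it real}
Banach algebra of finite signed Radon measures on $G$, and denote convolution
by juxtaposition. The unit is $\1=\delta_1$, the involution is
$a^*(B)=a(B^{-1})$, and $\eps(a):=a(G)$. The letter $\eps$ also stands for the
trivial representation of $G$. The discrete measures form the subalgebra
$\ell^1(G)$, and we put $P_d(G):=P(G)\cap\ell^1(G)$.

The space $P(G)$ carries the weak topology defined by the bounded continuous
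functions. The finitely supported measures are dense in it. If $F$ is a
bounded continuous map of $G$ into a Banach space, then
$\mu\mapsto\int F\,d\mu$ is continuous on $P(G)$ with respect to the norm.
Indeed, given $\mu$ and $\eta>0$, tightness yields finitely many vectors $v_i$
and continuous functions $f_i\ge0$ such that $f:=\sum f_i\le1$,
$\int f\,d\mu>1-\eta$ and $\|F-\sum f_iv_i\|\le\eta+\|F\|_\infty(1-f)$.

An {\it augmented algebra} is a real unital Banach algebra $\cA$ with a unital
homomorphism $\eps\colon\cA\to\R$. We put $\cA_t:=\eps^{-1}(t)$ and
$\cA_1^\times:=\cA_1\cap\cA^\times$. A semicharacter of the monoid $\cA_1$, or
of $P_d(G)$, is a norm continuous unital homomorphism into $(\C,\cdot)$.
Continuous homomorphisms of Banach--Lie groups are smooth. Hence a
semicharacter $\phi$ of $\cA_1$ determines a continuous linear functional
$\ell\colon\cA_0\to\R$, invariant under conjugation by $\cA^\times$, with
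\begin{equation}\label{eq:ell}
|\phi(\exp b)|=e^{\ell(b)}\quad\text{for}\quad b\in\cA_0 .
\end{equation}

For an abelian group $A$, let $\hat A$ be the compact group of all its
characters, continuous or not, and let $\hat a(\gamma):=\sum_g a(g)\gamma(g)$.
We need two classical facts on the complex group algebra
(\cite[Sec.~2.6, Thm.~7.2.4]{Ru62}).
\begin{itemize}
\item[(F1)] If $C\subseteq V\subseteq\hat A$, with $C$ closed and $V$ open,
then some $a$ satisfies $0\le\hat a\le1$, $\hat a=1$ near $C$ and
$\supp\hat a\subseteq V$. If $C$ is a point, we can achieve $\|a\|\le2$.
\item[(F2)] If $C$ is closed and countable and $\hat a|_C=0$, then $a$ is a
limit of elements whose transforms vanish near $C$.
\end{itemize}
For symmetric sets $C$, both statements hold within the real algebra
$\ell^1(A)$, as one sees by symmetrizing and by taking real parts.

Suppose that a finite group of automorphisms of $A$ containing the inversion
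is given. Unless we say otherwise, it is generated by the inversion. A {\it
cutoff} at an orbit $x\subseteq\hat A$ is an invariant $z\in\ell^1(A)$ with
$0\le\hat z\le1$, $\hat z=1$ near $x$ and $\|z\|\le2|x|$. Adding and averaging
elements from (F1), we obtain cutoffs with $\supp\hat z$ in any neighborhood
of $x$. By (F2) and the bound on the norms,
\begin{equation}\label{eq:cutoff}
\hat a|_x=0\quad\Longrightarrow\quad\|za\|\to0
\quad\text{as $\supp\hat z$ shrinks to $x$.}
\end{equation}

A {\it Poisson measure} is a probability measure
$\exp(\lambda-\eps(\lambda)\1)$ with $\lambda\ge0$. Such a measure has $n$th
roots converging to $\1$ in norm, so no semicharacter vanishes on it. The next
two lemmas are our variant of the quotient method of \cite{RS83} and
\cite{Ma99}.

\begin{lemma}\label{lem:poisson}
If $A$ is abelian and $b_1,\dots,b_k\in\ell^1(A)$ have positive mass, then
there is a Poisson measure $\alpha\in P_d(A)$ with $b_i\alpha\ge0$ for
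all~$i$.
\end{lemma}

\begin{proof}
Products of Poisson measures on $A$ are Poisson, so it suffices to treat one
element $b=b^+-s\nu$, where $b^+\ge0$, $s\ge0$ and $\nu\in P_d(A)$. Choose a
finite set $F$ and $r\in(0,1)$ with $r\,b^+(F)\ge s/r$. For $\mu\in P_d(A)$,
\[ R(\mu):=(1-r)(\1-r\mu)^{-1}
=\exp\Big(\sum_{n\ge1}\frac{r^n}{n}(\mu^n-\1)\Big) \]
is a Poisson measure with $r\mu R(\mu)\le R(\mu)$. Thus
$\alpha:=R(\nu)\prod_{g\in F}R(\delta_{g^{-1}})$ satisfies
$r\nu\alpha\le\alpha$ and $\delta_g\alpha\ge r\alpha$ for $g\in F$. It follows
that $b\alpha\ge(r\,b^+(F)-s/r)\alpha\ge0$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cM\subseteq M(G)$ be a closed unital subalgebra which contains the total
variation of each of its elements, and let $\phi$ be a norm continuous unital
homomorphism $\cM\cap P(G)\to\C$. Suppose that for each $b\in\cM$ of positive
mass there are $\alpha,\alpha'\in\cM\cap P(G)$ with
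\begin{equation}\label{eq:denom}
b\alpha\ge0,\qquad\alpha'b\ge0,\qquad\phi(\alpha)\phi(\alpha')\ne0.
\end{equation}
Then $\phi$ extends uniquely to a semicharacter of $\cM_1$.
\end{lemma}

\begin{proof}
For $b\in\cM_1$, we compute $\phi(\alpha'b\alpha)$ in two ways and find
\[ \phi(b\alpha)/\phi(\alpha)=\phi(\alpha'b)/\phi(\alpha'). \]
This number therefore depends neither on $\alpha$ nor on $\alpha'$, and it is
the only possible value of $\phi(b)$. The second expression shows that
$\phi(a\beta)=\phi(a)\phi(\beta)$ for $a\in\cM_1$ and $\beta\in\cM\cap P(G)$.
Hence
$\phi(ab)\phi(\alpha)=\phi(ab\alpha)=\phi(a)\phi(b)\phi(\alpha)$, and the
extension is multiplicative.

If $a_n\to a$ in $\cM_1$, then every subsequence has a further subsequence
with $\sum\|a_n-a\|<1$. Along it, $b:=a-\sum|a_n-a|$ has positive mass and
lies below $a$ and all $a_n$. One $\alpha$ then serves for all these elements,
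which gives $\phi(a_n)\to\phi(a)$.
\end{proof}

A {\it period} of a semicharacter $\phi$ of $\cA_1$ is an element $b\in\cA_0$
such that $\phi(a+ubv)=\phi(a)$ for all $a\in\cA_1$ and $u,v\in\cA$. The
periods form a closed ideal $J_\phi$, and $\phi$ induces a semicharacter of
$(\cA/J_\phi)_1$ without non-zero periods.

\begin{lemma}\label{lem:period}
If $w\in\cA_1$, $\phi(w)\ne0$ and $wb=0$, then $b\in J_\phi$.
\end{lemma}

\begin{proof}
Clearly $\eps(b)=0$. For $u\in\cA^\times$, the element $w':=\eps(u)wu^{-1}$
satisfies $\phi(w')\ne0$ and $w'(a+ubv)=w'a$, so that $\phi(a+ubv)=\phi(a)$.
An arbitrary $u$ is a sum of two invertible elements.
\end{proof}

We shall often use the abbreviation $a_\eta:=(a+\eta\1)/(1+\eta)$ for
$a\in\cA_1$ and $\eta>0$.

\section{Restriction to abelian subgroups}\label{sec:3}

To a semicharacter $\phi$ of $P(G)$ or of $P_d(G)$ we attach the class
function
\[ q\colon G\to\R,\qquad q(g):=-\log|\phi(\exp(\delta_g-\1))|. \]
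If $A$ is abelian, then Lemmas~\ref{lem:poisson} and~\ref{lem:extend} extend
each semicharacter of $P_d(A)$ to $\ell^1(A)_1$. We keep the same letter for
the extension.

\begin{theorem}\label{thm:abelian}
Let $A$ be an abelian group and $\phi$ a semicharacter of $P_d(A)$. Then there
are a countable closed symmetric set $E_A\subseteq\hat A$ containing $\eps$
and a summable family of numbers $m_\gamma=m_{\bar\gamma}>0$,
$\gamma\in E_A\setminus\{\eps\}$, such that
\begin{equation}\label{eq:abelian}
q(g)=\sum_\gamma m_\gamma(1-\Re\gamma(g))\qquad\text{and}\qquad
|\phi(a)|=\prod_\gamma\hat a(\gamma)^{m_\gamma}
\end{equation}
for all $g\in A$ and all $a\in\ell^1(A)_1$ with $\hat a\ge0$.
\end{theorem}

\begin{proof}
With $\ell$ as in \eqref{eq:ell}, put
$\tau(a):=\ell(a-\eps(a)\1)+3\|\ell\|\eps(a)$. We begin by showing that
\begin{equation}\label{eq:pos}
\tau(a)\ge0\quad\text{if $a$ has finite support and $\Re\hat a\ge0$.}
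\end{equation}
For this purpose we work in the subgroup generated by the support of $a$. Its
dual is a compact Lie group, so for some $N\ge1$ the $\ell^1$-norm of an
element is at most a constant times the $C^N$-norm of its transform. We may
also use cutoffs with smooth transforms, because convolving $\hat z$ with a
symmetric smooth probability density does not increase $\|z\|$.

Let $z$ be such a cutoff at $\eps$ and $b:=(\1-z)a$. Let $s$ be a second one
with $sb=0$. Since $\Re\hat b\ge0$ and $\hat s\ge0$, the chain rule gives
\[ \|\exp(-nb)\|=O(n^N)\quad(n\to\infty),\qquad
\|\log s_\eta\|=O(\eta^{-N})\quad(\eta\to0). \]
Fix an integer $k>2N^2$ and take $\eta=n^{-1/(2N)}$. Then
\[ s_\eta^k\exp(-nb)=s_\eta^k+\Big(\frac{\eta}{1+\eta}\Big)^k
\big(\exp(-nb)-\1\big)\longrightarrow s^k . \]
Hence the numbers
\[ \log|\phi(s_\eta^k\exp(-nb))|=k\,\ell(\log s_\eta)-n\,\ell(b)
=O(\sqrt n)-n\,\ell(b) \]
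are bounded above, which forces $\ell(b)\ge0$. Now write
\[ b=(a-\eps(a)\1)-z(a-\eps(a)\1)+\eps(a)(\1-z). \]
We have $\eps(a)\ge0$ and $\|\1-z\|\le3$, and the middle term can be made
arbitrarily small by \eqref{eq:cutoff}. This proves \eqref{eq:pos}.

By \eqref{eq:pos}, the function $g\mapsto\tau(\delta_g)$ is symmetric and
positive definite. Bochner's Theorem provides a finite symmetric Radon measure
$\nu\ge0$ on $\hat A$ with $\tau(a)=\int\hat a\,d\nu$. If $\eps(a)=1$ and
$\hat a\ge0$, then $a_\eta$ has a logarithm in $\ell^1(A)_0$. Letting
$\eta\to0$, we get by monotone convergence
\begin{equation}\label{eq:logint}
\log|\phi(a)|=\int\log\hat a\,d\nu\in[-\infty,\infty).
\end{equation}

It remains to see that each $\gamma\ne\eps$ in $\supp\nu$ is an atom, for then
we can take $E_A:=\supp\nu\cup\{\eps\}$ and $m_\gamma:=\nu(\{\gamma\})$.
Suppose that $\gamma$ is not an atom. Choose open neighborhoods
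$V_1\supseteq V_2\supseteq\cdots$ of $\{\gamma,\bar\gamma\}$ with
$\eps\notin V_1$ and $\nu(V_j)\le2^{-j}$, and cutoffs $z_j$ at this orbit with
$\supp\hat z_j\subseteq V_j$. The elements
\begin{equation}\label{eq:slow}
c^{(n)}:=\1-\sum_{j=1}^n2^{-j}z_j-2^{-n}z_n\qquad\text{converge to}\qquad
c:=\1-\sum_{j=1}^\infty2^{-j}z_j,
\end{equation}
and all have mass $1$ and non-negative transforms. The transform of $c^{(n)}$
vanishes near $\gamma$. So \eqref{eq:logint} gives $\phi(c^{(n)})=0$, and thus
$\phi(c)=0$. However, $\hat c=1$ outside $V_1$ and $\hat c\ge2^{-j}$ on
$V_j\setminus V_{j+1}$, while $\bigcap V_j$ is a null set. Therefore
$\int\log\hat c\,d\nu\ge-\log2\sum j2^{-j}>-\infty$, contradicting
\eqref{eq:logint}.
\end{proof}

\begin{remark}\label{rem:EB}
Let $\phi$ be a semicharacter of $P(G)$. The theorem gives a set $E_B$ for
every abelian subgroup $B\subseteq G$.

(a) The weights $m_\gamma$ are determined by $q|_B$. Hence the normalizer of
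$B$ permutes $E_B$ and preserves the weights. As these are positive and
summable, all its orbits in $E_B$ are finite.

(b) By continuity at $\1$, there is a symmetric identity neighborhood
$\Omega\subseteq G$ such that $\phi(\mu)\ne0$ whenever $\mu$ is concentrated
on $\Omega$. Applying \eqref{eq:abelian} to $\mu\mu^*$, we see that $0$ is not
in the convex hull of $\gamma(\Omega\cap B)$ for any $\gamma\in E_B$.
Consequently
\begin{equation}\label{eq:equi}
g,g^2,\dots,g^n\in\Omega\cap B\quad\Longrightarrow\quad
|\arg\gamma(g)|<\pi/n\quad\text{for all }\gamma\in E_B .
\end{equation}
In particular, $E_B$ is equicontinuous.
\end{remark}

We call $N_\phi:=\{g\in G\colon q(g)=0\}$ the {\it kernel} of $\phi$. The
following proof exchanges one component of a mixture after convolving with a
suitable measure. A similar device is used on the real line in \cite{FMT19}.

\begin{proposition}\label{prop:kernel}
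Let $G$ be a topological group and $\phi$ a semicharacter of $P(G)$. Then
$N_\phi$ is a closed normal subgroup, and it contains every subgroup of $G$
lying in $\Omega$. For finitely supported $\mu$, the value $\phi(\mu)$ depends
only on the image of $\mu$ in $P(G/N_\phi)$.
\end{proposition}

\begin{proof}
Let $N$ be the set of all $h\in G$ with
\[ \phi(t\delta_{hg}+(1-t)\mu)=\phi(t\delta_g+(1-t)\mu)
\quad\text{for all } g\in G,\ t\in[0,1],\ \mu\in P(G). \]
This is a closed subgroup. If $h\in N$, then $\phi=1$ on the finitely
supported probability measures on $H:=\langle h\rangle$, so that $q(h)=0$.

Conversely, let $q(h)=0$. Then $E_H=\{\eps\}$, and \eqref{eq:abelian} shows
that $|\phi(\alpha\alpha^*)|=1$, hence $\phi(\alpha)\ne0$, for all
$\alpha\in P_d(H)$. Fix $g,t,\mu$. For $a\in\ell^1(H)_1$, choose
$\alpha\in P_d(H)$ with $\alpha a\ge0$ and put
\[ F(a):=\phi\big(\alpha(ta\delta_g+(1-t)\mu)\big)/\phi(\alpha). \]
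Since $H$ is abelian, this does not depend on $\alpha$. The subsequence
argument from Lemma~\ref{lem:extend} shows that $F$ is continuous. If
$\hat a=1$ near $\eps$, we can take for $\alpha$ a Fej\'er kernel whose
transform has such a small support that $\alpha a=\alpha$, and we get
$F(a)=F(\1)$. By (F2), these elements $a$ are dense. Thus
$F(\delta_h)=F(\1)$, which means that $h\in N$.

So $N_\phi=N$, and this subgroup is normal because $q$ is a class function. It
contains the subgroups lying in $\Omega$ by \eqref{eq:equi}. For the last
assertion, move the atoms of $\mu$ one at a time to fixed representatives of
their cosets.
\end{proof}

\begin{corollary}[Hal\'asz's theorem for arbitrary groups]\label{cor:halasz}
For every topological group $G$, the constant $1$ is the only semicharacter of
$P(G)$ without zeros.
\end{corollary}

\begin{proof}
We may take $\Omega=G$, so that $N_\phi=G$ and $\phi=1$ on a dense set.
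\end{proof}

\section{Products of determinants}\label{sec:4}

For a continuous unitary representation $\rho$ of $G$ of finite dimension
$d_\rho$, we write $\rho(\mu):=\int\rho\,d\mu$. Equivalent representations are
identified.

\begin{definition}
A countable set $E$ of finite dimensional irreducible unitary representations
of $G$ is {\it admissible} if
\begin{itemize}
\item[(i)] $E$ contains $\eps$ and is stable under complex conjugation,
\item[(ii)] $\rho_E:=\bigoplus_{\rho\in E}\rho$ is norm continuous, and
\item[(iii)] $E$ is closed, in the sense that every irreducible representation
of the $C^*$-algebra $C_E^*$ generated by $\rho_E(G)$ comes from an element
of~$E$.
\end{itemize}
A {\it weight} on $E$ is a family of numbers $m_\rho=m_{\bar\rho}>0$,
$\rho\in E\setminus\{\eps\}$, with $|m|:=\sum m_\rho d_\rho<\infty$.
\end{definition}

For abelian $G$, conditions (ii) and (iii) say that $E$ is equicontinuous and
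closed under pointwise convergence.

\begin{lemma}\label{lem:delta}
If $m$ is a weight on an admissible set $E$, then
\[ \Delta_m(c):=\prod_{\rho\in E\setminus\{\eps\}}|\det\rho(c)|^{m_\rho} \]
is continuous and multiplicative on $\{c\in C_E^*\colon\eps(c)=1\}$, and it
vanishes only if one of its factors does. In particular,
$\Delta_m(\mu):=\Delta_m(\rho_E(\mu))$ is a semicharacter of $P(G)$. It
determines $E$ and~$m$.
\end{lemma}

\begin{proof}
For invertible $c$ we have
$\|c^{-1}\|^{-d_\rho}\le|\det\rho(c)|\le\|c\|^{d_\rho}$, so the series for
$\log\Delta_m$ converges locally uniformly. If $c$ is not invertible, then
neither is its image in some irreducible representation. By (iii),
$\det\rho(c)=0$ for some $\rho\in E\setminus\{\eps\}$. Continuity at $c$ now
follows from
\[ \Delta_m(c')\le|\det\rho(c')|^{m_\rho}\max(1,\|c'\|)^{|m|}. \]
By (ii), the map $\mu\mapsto\rho_E(\mu)$ is continuous. The function $q$ of
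$\Delta_m$ is $\sum m_\rho(d_\rho-\tr\rho)$, and the orthogonality relations
on the Bohr compactification recover the $m_\rho$ from it.
\end{proof}

The phases are defined on a smaller algebra than $C_E^*$, namely on the
augmented algebra
\[ \cA_E:=\ell^1(G)/\ker\rho_E, \]
equipped with the quotient norm and the induced involution. We write $[a]$ for
the class of $a$. Recall that a group is {\it virtually abelian} if it has an
abelian subgroup of finite index.

\begin{theorem}\label{thm:main}
Let $G$ be a virtually abelian topological group, or a locally compact group
all of whose discrete quotient groups are virtually abelian.
\begin{itemize}
\item[\rm(a)] For each admissible set $E$, the map $G\to\cA_E$,
$g\mapsto[\delta_g]$, is continuous. For $\mu\in P(G)$, the element
$\mu_E:=\int[\delta_g]\,d\mu(g)$ is invertible if and only if
$\det\rho(\mu)\ne0$ for all $\rho\in E$.
\item[\rm(b)] The semicharacters of $P(G)$ are precisely the functions
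\begin{equation}\label{eq:main}
\phi(\mu)=\begin{cases}
\displaystyle\omega(\mu_E)\prod_{\rho\in E\setminus\{\eps\}}
|\det\rho(\mu)|^{m_\rho}&\text{if $\mu_E$ is invertible,}\\
0&\text{otherwise,}\end{cases}
\end{equation}
where $E$ is admissible, $m$ is a weight on $E$, and
$\omega\colon(\cA_E)_1^\times\to\T$ is a continuous group homomorphism. The
triple $(E,m,\omega)$ is uniquely determined by~$\phi$.
\end{itemize}
\end{theorem}

The homomorphisms $\omega$ are listed in Theorem~\ref{thm:phase}.

\begin{remark}
(a) The hypothesis holds for almost connected locally compact groups, because
their discrete quotients are finite. It also holds for locally compact groups
of type~I, because a discrete group of type~I is virtually abelian
(\cite{Th68}).

(b) If such a group has no non-trivial finite dimensional unitary
representation, then $1$ is its only semicharacter. This applies to all
connected non-compact simple Lie groups.

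(c) The theorem does not cover all discrete groups. For instance, we do not
know whether it holds for non-abelian free groups.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

\subsection{Special groups}\label{sec:5.1}

We call a topological group $G$ {\it special} if it has a closed abelian
normal subgroup $A$ and a compact normal subgroup $K$ which commute
elementwise and for which $W:=G/AK$ is finite. Virtually abelian groups are
special, with $K=\{1\}$. The multiplication $A\times K\to G$ is a closed
homomorphism whose image has finite index, so it is open. The actions of $G$
on $A$ and on the unitary dual of $K$ factor through~$W$.

In this subsection $G$ is special and $\phi$ is a semicharacter of $P(G)$. Let
$\cM\subseteq M(G)$ be the algebra of all measures concentrated on countably
many cosets of $K$, and let $h_K$ be the normalized Haar measure of $K$. The
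probability measures on $K$ whose densities are trigonometric polynomials
accumulate at $\1$. We fix one of them, $\kappa$, with $\phi(\kappa)\ne0$.

\begin{lemma}\label{lem:special}
The algebra $\cM$ satisfies condition \eqref{eq:denom}.
\end{lemma}

\begin{proof}
It suffices to find $\alpha$, because the involution interchanges left and
right. Let $\nu$ be the uniform distribution on a set of representatives
$g_w$, $w\in W$. For large $t$, the image of $\alpha_1:=\exp(t(\nu-\1))$ in
$P(W)$ is nearly uniform, so that $b\alpha_1$ gives positive mass to every
coset of $AK$. Write
\[ b\alpha_1=\sum_{w\in W}\sum_{g\in A}\delta_{g_w}\delta_g\,c_{w,g},
\qquad c_{w,g}\in M(K),\quad\sum\|c_{w,g}\|<\infty . \]
For $\eta=e^{-s}$, put
$\alpha_2:=\kappa\exp(s(h_K-\1))=\eta\kappa+(1-\eta)h_K$. If $C$ bounds the
density of $\kappa$, then
\[ b\alpha_1\alpha_2\ge\sum_w\delta_{g_w}b_wh_K,\quad\text{where}\quad
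b_w(g):=(1-\eta)\eps(c_{w,g})-\eta C\|c_{w,g}\| . \]
For small $\eta$, all $b_w\in\ell^1(A)$ have positive mass.
Lemma~\ref{lem:poisson} gives a Poisson measure $\alpha_3$ on $A$ with
$b_w\alpha_3\ge0$. It commutes with $h_K$, so that
$\alpha:=\alpha_1\alpha_2\alpha_3$ has the required properties.
\end{proof}

Thus $\phi$ extends to $\cM_1$. By uniqueness, this extension agrees on
$\ell^1(A)_1$ with the one used in Section~\ref{sec:3}. We put
\[ \cC:=\cM/J_\phi \]
and regard $\phi$ also as a semicharacter of $\cC_1$.

\begin{lemma}\label{lem:C}
The map $\ell^1(G)\to\cC$ is surjective and annihilates all $a\in\ell^1(A)$
with $\hat a|_{E_A}=0$. The algebra $\cC$ is a finitely generated right
$\ell^1(A)$-module, and the map $G\to\cC$, $g\mapsto[\delta_g]$, is continuous.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of irreducible representations of $K$, stable under
$W$ and under complex conjugation, which contains those occurring in $\kappa$.
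The corresponding idempotent $p_F\in M(K)$ is central in $\cM$, and
$\kappa(\1-p_F)=0$. So $[p_F]=\1$ by Lemma~\ref{lem:period}. The space
$p_FM(K)$ has a finite basis of elements $p_F\delta_{k_i}$, whence
$p_F\cM=\sum_{w,i}p_F\delta_{g_wk_i}\ell^1(A)$. This proves surjectivity and
finite generation.

If $\hat a$ vanishes near $E_A$, then (F1) gives $w\in\ell^1(A)$ with
$\hat w\ge0$, $\hat w|_{E_A}=1$ and $wa=0$. We have $|\phi(w)|=1$ by
\eqref{eq:abelian}, and hence $a\in J_\phi$. By (F2), the same holds if
$\hat a$ vanishes only on~$E_A$.

The map $k\mapsto[\delta_k]=[p_F\delta_k]$ is continuous on $K$. Given
$\eta>0$, \eqref{eq:cutoff} provides $b\in\ell^1(\Z)$ with $\|b\|<\eta$ and
$\hat b(\zeta)=\zeta-1$ for $\zeta\in\T$ near $1$. Since $E_A$ is
equicontinuous, $[\delta_g]-\1=\sum_nb(n)[\delta_{g^n}]$ for all $g\in A$
close to $1$, and this element has norm less than $\eta$. As $A\times K\to G$
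is open, the homomorphism $g\mapsto[\delta_g]$ is continuous.
\end{proof}

We now localize $\cC$. Let $X$ be the orbit space of $E_A$ under the finite
group generated by $W$ and the inversion. It is countable and compact, hence
metrizable and totally disconnected. Invariant elements of $\ell^1(A)$ are
central in $\cM$, and their images in $\cC$ depend only on the functions they
define on $X$. By (F1), every clopen set $U\subseteq X$ thus gives a central
idempotent $\1_U\in\cC$.

For $x\in X$, let $I_x\subseteq\cC$ be the closed ideal generated by the
images of those $a\in\ell^1(A)$ with $\hat a|_x=0$. Whenever a point $x$ is
under consideration, $U_1\supseteq U_2\supseteq\cdots$ denotes a basis of
clopen neighborhoods of $x$, and $z_j\in\cC$ denotes the image of a cutoff at
$x$ which equals $1$ on $U_{j+1}$ and $0$ outside $U_j$. The $z_j$ are central
and bounded, and by \eqref{eq:cutoff}
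\begin{equation}\label{eq:zj}
z_j\1_{U_j}=z_j,\qquad z_j\1_{U_{j+1}}=\1_{U_{j+1}},\qquad
z_jc\to0\quad\text{for } c\in I_x .
\end{equation}
These properties pass to subsequences. Since
$\1_{U_{j+1}}c=\1_{U_{j+1}}z_jc$, they imply that
\begin{equation}\label{eq:radius}
\text{the spectral radius of $\1_{U_j}c$ tends to $0$ for $c\in I_x$.}
\end{equation}

The fiber $\cC_x:=\cC/I_x$ is finite dimensional by Lemma~\ref{lem:C}. It is
spanned by a bounded group, the image of $G$, and is therefore semisimple. Its
irreducible complex representations are continuous bounded irreducible
representations of $G$. We take them in unitary form and say that they lie
{\it over}~$x$. The simple factors of $\cC_x$ correspond to the sets
$\{\rho,\bar\rho\}$ with $\rho$ over $x$. For such $\rho$, the operator
$\rho(\1_U)$ is $1$ or $0$ according to whether $x\in U$ or not. Let $E$ be
the countable set of all representations obtained in this way, and let
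$E_\R\subseteq E$ consist of those which can be realized over~$\R$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[\rm(i)] The map $\ell^1(G)\to\cC$ induces a topological isomorphism
$\cA_E\cong\cC$. In particular, $\cC$ carries an involution.
\item[\rm(ii)] The spectrum of $c\in\cC$ is the union of the spectra of the
$\rho(c)$, $\rho\in E$.
\item[\rm(iii)] An element $c\in\cC^\times$ is a product of exponentials if
and only if $\det\rho(c)>0$ for all $\rho\in E_\R$.
\item[\rm(iv)] Every central idempotent of a fiber lifts to a self-adjoint
idempotent of~$\cC$.
\item[\rm(v)] The set $E$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Open Mapping Theorem, we only have to show that an element
$c\in\bigcap_xI_x$ is zero. We use the isolated point argument familiar from
spectral synthesis. Let $Y$ be the closed set of all $x$ such that $\1_Uc\ne0$
for every clopen $U\ni x$. By compactness, $\1_Uc=0$ whenever
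$U\cap Y=\emptyset$. If $Y\ne\emptyset$, then $Y$ has an isolated point $x$,
say $U_j\cap Y=\{x\}$. For $k\ge j$ we get
\[ z_kc=z_k\1_{U_k}c=z_k\1_{U_{k+1}}c=\1_{U_{k+1}}c=\1_{U_j}c. \]
Letting $k\to\infty$ gives $\1_{U_j}c=0$, a contradiction. So $Y=\emptyset$
and $c=0$.

(ii) Suppose that an element $c$ of the complexification of $\cC$ is
invertible in every fiber. Lift its inverse over $x$ and apply
\eqref{eq:radius}. This shows that $\1_Uc$ is invertible in the corner defined
by $\1_U$, for some clopen $U\ni x$ and hence for all clopen subsets of $U$.
Finitely many such sets partition $X$, so $c$ is invertible. The converse is
clear.

(iii) The condition is obviously necessary. Assume that it holds. The group
$\cC_x^\times$ is a product of general linear groups over $\R$, $\C$ and
$\mathbb H$, and the image of $c$ lies in its identity component. Hence
$c=u(\1+c')$, where $u$ is a product of exponentials and $c'\in I_x$. By
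\eqref{eq:radius}, $\1+\1_Uc'$ is an exponential for small $U\ni x$. Then
$\1_Uc+\1-\1_U$ is a product of exponentials, and we conclude with a partition
of $X$ as in~(ii).

(iv) The idempotent has a self-adjoint lift $h$. By (ii), the spectrum of $h$
is real and countable, so it misses some $\theta\in(0,1)$. The Riesz
projection of $h$ for $(\theta,\infty)$ is again a lift. It is self-adjoint
because its images under all $\rho\in E$ are.

(v) The set $E$ is stable under conjugation, and $\eps$ lies over the orbit
$x_0$ of the trivial character. Norm continuity follows from (i) and
Lemma~\ref{lem:C}. An irreducible representation of $C_E^*$ sends each $\1_U$
to $0$ or $1$. So there is an $x$ such that it sends $\1_U$ to $1$ for all
$U\ni x$. By \eqref{eq:zj} it annihilates $I_x$, and hence it lies over $x$.
\end{proof}

From now on we identify $\cC$ with $\cA_E$.

\begin{proposition}\label{prop:modulus}
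There is a weight $m$ on $E$ with $|\phi|=\Delta_m$ on $\cC_1$.
\end{proposition}

\begin{proof}
{\it Step 1: A positive trace.} Call $c\in\cC$ {\it accretive} if
$\rho(c+c^*)\ge0$ for all $\rho\in E$. We work at the point $x_0$. Let $p$ be
a self-adjoint idempotent lifting the central idempotent of $\cC_{x_0}$ which
belongs to $\eps$, and put $v_j:=\1-z_jp\in\cC_0$. With $\ell$ as in
\eqref{eq:ell} and $L:=\sup_j\ell(v_j^2)<\infty$, define
\[ \tau(c):=\ell(c-\eps(c)\1)+L\eps(c). \]
This functional is invariant under conjugation, so it is a trace. We claim
that $\tau(c)\ge0$ for accretive $c$.

The self-adjoint idempotent $r:=\1_{U_{j+1}}p$ has mass $1$ and satisfies
$rv_j=v_jr=0$. For $\eta>0$, let $b:=v_jcv_j+\eta(\1-r)$. By
Lemma~\ref{lem:local}(ii), the spectrum of $b+r$ lies in the half plane
$\Re\zeta\ge\min(\eta,1)$. Thus
\[ \exp(-tb)=r+(\1-r)\exp(-t(b+r))\longrightarrow r\qquad(t\to\infty). \]
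So $e^{-t\ell(b)}$ stays bounded, and $\ell(b)\ge0$. Letting $\eta\to0$, we
obtain $\ell(v_jcv_j)\ge0$. For $c_0:=c-\eps(c)\1$, the elements $pc_0$ and
$c_0p$ lie in $I_{x_0}$, so that $v_jc_0v_j\to c_0$. As $\eps(c)\ge0$, the
claim follows from
\[ 0\le\ell(v_jcv_j)\le\ell(v_jc_0v_j)+L\eps(c). \]

{\it Step 2: Decomposition of the trace.} The elements $\pm(c-c^*)$ and
$\1_U(\|c\|\1\pm c)$ are accretive. Hence $\tau(c^*)=\tau(c)$ and
$|\tau(\1_Uc)|\le\|c\|\tau(\1_U)$. The additive function
$U\mapsto\tau(\1_Uc)$ therefore extends to a finite signed measure on the
countable space $X$, and
\[ \tau=\sum_{x\in X}\tau_x,\qquad\text{where}\quad
\tau_x(c):=\lim_j\tau(\1_{U_j}c). \]
By \eqref{eq:zj} and the same estimate, $\tau_x$ vanishes on $I_x$. It is thus
a trace on $\cC_x$, that is, a linear combination of the $\tr\rho$ with $\rho$
over $x$. Since $\tau_x$ is real, $*$-invariant and non-negative on the
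idempotents from Lemma~\ref{lem:local}(iv), we arrive at
\[ \tau=\sum_{\rho\in E}m_\rho\tr\rho,\qquad m_\rho=m_{\bar\rho}\ge0,\qquad
\sum m_\rho d_\rho=L . \]
Consequently,
\begin{equation}\label{eq:logdet}
\log|\phi(c)|=\sum_{\rho\ne\eps}m_\rho\log|\det\rho(c)|
\end{equation}
holds for $c\in\exp(\cC_0)$. For any $c\in\cC_1^\times$,
Lemma~\ref{lem:local}(iii) gives $c^2=\prod\exp b_i$, and we may replace $b_i$
by $b_i-\eps(b_i)\1$. So \eqref{eq:logdet} holds on all of $\cC_1^\times$.

{\it Step 3: No coefficient vanishes.} Suppose that $m_\sigma=0$ for some
$\sigma\ne\eps$, lying over $x$. Let $p$ now be a self-adjoint idempotent
lifting the central idempotent of $\cC_x$ which belongs to
$\{\sigma,\bar\sigma\}$. Then $\tau_x(p)=0$. Passing to a subsequence, we may
assume that $\eps(z_jp)=0$ and $\tau(\1_{U_j}p)\le2^{-j}$ for all $j$. Define
$c^{(n)}$ and $c$ by \eqref{eq:slow}, with $z_jp$ in place of $z_j$. The
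element $c^{(n)}$ annihilates $\1_{U_{n+1}}p\ne0$. As $\phi$ has no non-zero
periods in $\cC$, Lemma~\ref{lem:period} gives $\phi(c^{(n)})=0$, and hence
$\phi(c)=0$.

On the other hand, $0\le\rho(c)\le\rho(c_\eta)\le1$ for all $\rho\in E$. If
$\rho$ lies over a point of $U_j\setminus U_{j+1}$, then
$\det\rho(c)\ge2^{-j\tr\rho(p)}$. All remaining $\rho\ne\sigma,\bar\sigma$
satisfy $\rho(c)=1$. Thus \eqref{eq:logdet} yields
\[ \log|\phi(c_\eta)|\ge-\log2\sum_jj\,\tau(\1_{U_j}p)
\ge-\log2\sum_jj2^{-j} \]
for all $\eta>0$. This contradicts $\phi(c)=0$, so $m$ is a weight.

Finally, spectra in $\cC$ are countable, so each $c\in\cC_1$ is a limit of
invertible elements $c_\eta$. By Lemma~\ref{lem:delta}, the identity
$|\phi|=\Delta_m$ extends from $\cC_1^\times$ to~$\cC_1$.
\end{proof}

\begin{proposition}\label{prop:special}
Every semicharacter of $P(G)$, with $G$ special, has the form \eqref{eq:main}
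for an admissible set $E$ satisfying {\rm Theorem~\ref{thm:main}(a)}.
Moreover, each element of $(\cA_E)_1$ equals $\beta_E\alpha_E^{-1}$ for some
$\alpha,\beta\in P(G)$.
\end{proposition}

\begin{proof}
Assertion (a) holds by Lemmas~\ref{lem:C} and~\ref{lem:local}. The continuous
functions $\mu\mapsto\phi(\mu)$ and $\mu\mapsto\phi(\mu_E)$ agree on the
finitely supported measures, hence everywhere. So
Proposition~\ref{prop:modulus} gives \eqref{eq:main} with
$\omega:=\phi/|\phi|$. For $a\in\ell^1(G)_1$, choose $\alpha$ as in
Lemma~\ref{lem:special} and put $\beta:=a\alpha$. Then $\alpha_E$ is
invertible because $\phi(\alpha)\ne0$, and $[a]=\beta_E\alpha_E^{-1}$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem:descent}
If $G$ is locally compact, then every semicharacter $\phi$ of $P(G)$ is the
pullback of a semicharacter of $P(G/N_\phi)$ with trivial kernel.
\end{lemma}

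\begin{proof}
Put $N:=N_\phi$ and write $\bar\mu$ for the image of $\mu$ in $P(G/N)$. There
is a Bruhat function for $N$ (\cite[Sec.~8.1]{ReSt00}), that is, a continuous
$f\ge0$ on $G$ with $\int_Nf(gn)\,dn=1$ for all $g$, whose support meets $CN$
in a compact set whenever $C$ is compact. The measures $f(gn)\,dn$ on the
cosets $gN$ depend weakly continuously on $gN$. Integrating them defines a
continuous map $s\colon P(G/N)\to P(G)$ with $\overline{s(\lambda)}=\lambda$.

If $\mu$ has finite support, then $s(\bar\mu)$ is a weak limit of finitely
supported measures with image $\bar\mu$. Proposition~\ref{prop:kernel} gives
$\phi(s(\bar\mu))=\phi(\mu)$, and by continuity this holds for all $\mu$.
Since $\mu\mapsto\bar\mu$ is a surjective homomorphism, $\phi\circ s$ is a
semicharacter. Its class function is $gN\mapsto q(g)$, so its kernel is
trivial.
\end{proof}

\begin{proposition}\label{prop:structure}
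Let $G$ be a locally compact group whose discrete quotients are virtually
abelian. If $P(G)$ has a semicharacter with trivial kernel, then $G$ is a
special Lie group.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:kernel}, $G$ has no small subgroups, so it is a Lie
group (\cite{MZ55}). Let $G_0$ be its identity component and $\g$ its Lie
algebra. Since $q$ vanishes only at $1$, the set $E_B$ separates the points of
$B$ for every abelian subgroup~$B$.

{\it Step 1: The Lie algebra.} Let $\fa\subseteq\g$ be an abelian subalgebra
and $B=\exp\fa$. By equicontinuity, the $\gamma\in E_B$ have the form
$\gamma(\exp\xi)=e^{i\lambda_\gamma(\xi)}$ for a bounded family
$\lambda_\gamma\in\fa^*$, and this family spans $\fa^*$. Therefore
\[ Q(\xi):=\lim_{t\to0}2t^{-2}q(\exp t\xi) \]
is an $\Ad(G)$-invariant function on $\g$, whose restriction to each $\fa$ is
the positive definite quadratic form $\sum m_\gamma\lambda_\gamma^2$.

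If $\fa$ is an ideal, then the $G_0$-orbits of the $\lambda_\gamma$ are
connected and finite (Remark~\ref{rem:EB}(a)). So every abelian ideal is
central. Suppose that the largest nilpotent ideal $\fn$ is not abelian. Taking
$\xi$ in its second center but not in its center, we find $\xi'\in\fn$ such
that $\zeta:=[\xi',\xi]$ is non-zero and central in $\fn$. Then
$Q(\xi+t\zeta)=Q(\Ad(\exp t\xi')\xi)$ is independent of $t$, contrary to
$Q(\zeta)>0$. Hence $\fn$ is abelian and equals the center $\z$ of $\g$. The
bracket of $\g$ with its radical lies in $\fn$, so the radical is nilpotent
and also equals $\z$. Thus $\g=\z\oplus\fk$ with $\fk$ semisimple. If $\fk$
were not compact, it would contain elements with $[\xi',\xi]=\xi\ne0$, and we
would get the contradiction $Q(e^t\xi)=Q(\xi)$.

By Weyl's Theorem, the integral subgroup $K$ of $\fk$ is compact, and it is
normal in $G$. The group $G$ has finite orbits on a spanning subset of $\z^*$,
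so it acts on $\z$ through a finite group. The outer automorphism group of
$\fk$ is finite as well. Hence, with $C:=\ker\Ad$, the subgroup $CK$ has
finite index in $G$.

{\it Step 2: The group $C$ is virtually abelian.} The subgroup
$Z:=C\cap G_0=\exp(\z)Z(K)$ is central in $C$. It has finitely many
components, so its torsion elements lie in a compact subgroup $T\subseteq Z$.
Since $C/Z$ embeds into the discrete quotient $G/G_0$, there is a subgroup
$C_1\supseteq Z$ of finite index in $C$ with $[C_1,C_1]\subseteq Z$.

We claim that every commutator $u=hgh^{-1}g^{-1}$ in $C_1$ has finite order.
The abelian group $B=\langle g,u\rangle$ is normalized by $h$, and
$h^kgh^{-k}=u^kg$. So the set $\{\gamma(g)\colon\gamma\in E_B\}$ contains
$\gamma(u)^k\gamma(g)$ for all $\gamma\in E_B$ and $k\in\Z$. Being countable
and compact, this set misses an arc of $\T$. The orders of the numbers
$\gamma(u)$ are therefore bounded. As $E_B$ separates points, the claim
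follows, and $u\in T$.

Now let $B$ be a maximal abelian subgroup of $C_1$. It contains $Z$, so it is
normal in $C_1$. Since $T$ is a compact Lie group, finitely many
$\gamma_i\in E_B$ separate its points. Their common stabilizer $C_2$ has
finite index in $C_1$. A commutator of an element of $C_2$ with an element of
$B$ lies in $T$ and is annihilated by all $\gamma_i$, so it is trivial. By
maximality, $C_2\subseteq B$, and $B$ has finite index in~$C$.

The normalizer of $B$ in $G$ contains $BK$, so $B$ has finitely many
conjugates. The closure $A$ of their intersection is an abelian normal
subgroup of $G$ of finite index in $C$. It commutes with $K$, and $G/AK$ is
finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a semicharacter. Either $G$ is itself special, or
Lemma~\ref{lem:descent} and Proposition~\ref{prop:structure} show that $\phi$
comes from a special quotient. Pulling back from this quotient preserves
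admissibility and does not change $\cA_E$, and probability measures can be
lifted. So the conclusions of Proposition~\ref{prop:special} hold for $G$
and~$\phi$.

Now let $E$ be any admissible set and $m$ a weight on it. We apply what we
have just proved to the semicharacter $\Delta_m$. By Lemma~\ref{lem:delta},
the resulting admissible set is $E$ itself, which proves~(a). It follows that
$\mu\mapsto\mu_E$ is a continuous homomorphism. For any $\omega$, the function
\eqref{eq:main} is therefore multiplicative, and it is continuous on the open
set where $\mu_E$ is invertible. It is continuous at the other points because
its modulus is $\Delta_m$.

The modulus of $\phi$ determines $E$ and $m$. The values of $\phi$ then
determine $\omega$, by the last assertion of Proposition~\ref{prop:special}.
\end{proof}

\section{The phase factors}\label{sec:6}

Let $G$ be as in Theorem~\ref{thm:main}, and let $E$ be admissible. Passing to
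the special quotient attached to some $\Delta_m$, we may use the results and
the notation of Section~\ref{sec:5.1} for $\cC=\cA_E$. For $c\in\cC^\times$,
the spectrum of $c^*c$ is positive, and we put
$\log|c|:=\frac12\log(c^*c)\in\cC$. We write $\sgn\zeta:=\zeta/|\zeta|$ for
$\zeta\in\C^\times$.

\begin{theorem}\label{thm:phase}
The continuous homomorphisms $(\cA_E)_1^\times\to\T$ are precisely the maps
\[ \omega(c)=e^{iS(\log|c|)}\cdot\prod_{j=1}^n\sgn\det\rho_j(c)\cdot
\chi\big((\sgn\det\rho(c))_{\rho\in E_\R}\big). \]
Here $S\colon\cA_E\to\R$ is a continuous trace with $S(c^*)=S(c)$, the
$\rho_j$ are finitely many elements of $E$, not necessarily distinct, and
$\chi\colon\{\pm1\}^{E_\R}\to\{\pm1\}$ is an arbitrary group homomorphism.
\end{theorem}

\begin{proof}
We first check that $D(c):=S(\log|c|)$ is a homomorphism, by the argument of
Fuglede and Kadison \cite{FK52}. Along a smooth path in $\cC^\times$, the
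properties of $S$ give $\frac{d}{dt}D(c)=S(c^{-1}\dot c)$. Hence
$D(\exp b)=S(b)$, and $D(cc')-D(c)-D(c')$ is locally constant. This expression
vanishes for unitary $c,c'$, and the path $c\exp(-t\log|c|)$ joins $c$ to a
unitary element. So it vanishes identically. The last factor of $\omega$ is
locally constant, and thus all the maps listed are continuous homomorphisms.

Conversely, let $\omega$ be given. We extend it to $\cC^\times$ by
$\omega(c):=\omega(c/\eps(c))$. Then $\omega(\exp b)=e^{iT(b)}$ for a
continuous real trace $T$. Put $S(b):=\frac12T(b+b^*)$. After dividing
$\omega$ by $e^{iS(\log|c|)}$, we may assume that $T(b^*)=-T(b)$.

Let $Y\subseteq X$ be the closed set of all $x$ such that $T(\1_U\,\cdot)\ne0$
for every clopen $U\ni x$, and let $x$ be an isolated point of $Y$. The
functional $T_x:=T(\1_U\,\cdot)\ne0$ is the same for all clopen $U$ with
$U\cap Y=\{x\}$. For large $k$ we have $T_x(c)=T(z_kc)$, so $T_x$ vanishes on
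$I_x$. Thus $T_x=\sum t_\rho\tr\rho$, with $\rho$ running over the
representations over $x$, and $t_{\bar\rho}=\overline{t_\rho}=-t_\rho$.
Choosing one member from each pair $\rho\not\cong\bar\rho$, we obtain
\[ T_x=\sum k_\rho\Im\tr\rho,\qquad k_\rho=2it_\rho\in\R . \]

The $k_\rho$ are integers. Indeed, the simple factor of $\cC_x$ belonging to
$\rho$ is $M_{d_\rho}(\C)$. Choose $b\in\cC$ whose image is
$\operatorname{diag}(2\pi i,0,\dots,0)$ in this factor and $0$ in the others.
Then $\exp b-\1\in I_x$. For small $U\ni x$, the logarithmic series defines
$b':=\log(\1+\1_U(\exp b-\1))\in\1_UI_x$, in view of \eqref{eq:radius}. Hence
\[ e^{2\pi ik_\rho}=\omega(\exp(\1_Ub))=\omega(\exp b')=e^{iT_x(b')}=1. \]

Next we show that $Y$ is finite. The function $f(g):=T([\delta_g])$ is bounded
and uniformly continuous on both sides. There is a left invariant mean
$\Lambda$ on the space of such functions: apply an invariant mean of $A$ on
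each coset $gA$, and integrate over the compact group $G/A$. The functions
$\tr\rho$ are orthonormal with respect to $\Lambda$. Let $U\cap Y=\{x\}$, and
let $u\in\ell^1(A)$ represent $\1_U$. Then
$T_x([\delta_g])=\sum_{h\in A}u(h)f(hg)$. For $\rho$ over $x$ we have
$\rho(u^*)=1$, so left invariance gives
\[ t_\rho=\sum_{h\in A}u(h)\,
\Lambda\big(g\mapsto f(g)\overline{\tr\rho(h^{-1}g)}\big)
=\Lambda\big(f\,\overline{\tr\rho}\big). \]
Each isolated point of $Y$ contributes a coefficient with $|t_\rho|\ge1/2$. By
Bessel's inequality, there are only finitely many isolated points. They are
dense in the countable compact space $Y$, so $Y$ is finite and
$T=\sum_{x\in Y}T_x$.

It follows that $\omega$ agrees on exponentials with the finite product
$\prod(\sgn\det\rho)^{k_\rho}$. Negative exponents are removed by passing from
$\rho$ to $\bar\rho$. By Lemma~\ref{lem:local}(iii), the quotient of $\omega$
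by this product factors through a subgroup of $\{\pm1\}^{E_\R}$. Its values
are $\pm1$, and it extends to the whole group, which is a vector space over
the field with two elements.
\end{proof}

\begin{remark}
If $G$ is compact, then an admissible set $E$ is finite. Indeed,
$\rho_E(\kappa)$ is invertible for some probability measure $\kappa$ whose
density is a trigonometric polynomial. The semicharacters of $P(G)$ are thus
the finite products of the functions
\[ \mu\mapsto|\det\rho(\mu)|^{s}\,(\sgn\det\rho(\mu))^{k},
\qquad\Re s>0,\quad k\in\Z . \]
\end{remark}

\section{The Euclidean case}\label{sec:7}

For $G=\R^d$, the admissible sets are the countable compact symmetric sets
$E\subseteq\R^d$ containing $0$, and $E_\R=\{0\}$. The algebra $\cA_E$
consists of the restrictions to $E$ of the Fourier transforms of real
measures. By a {\it real even pseudomeasure} on $E$ we mean a continuous
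linear functional $S\colon\cA_E\to\R$ with $S(\bar f)=S(f)$.
Theorems~\ref{thm:main} and~\ref{thm:phase} now take the following form.

\begin{corollary}
The semicharacters of $P(\R^d)$ are precisely the functions \eqref{eq:intro}.
Those with non-negative values are the products
$\prod_{t\in E\setminus\{0\}}|\hat\mu(t)|^{m_t}$.
\end{corollary}

If $S$ is a measure, then the first two factors of \eqref{eq:intro} combine to
a product $\prod|\hat\mu(t)|^{s_t}$ with summable complex exponents. We close
by showing that such products do not suffice.

\begin{example}
For $n\ge1$, let $F_n\subseteq(\frac1{n+1},\frac1n)$ be an arithmetic
progression with $4^n$ terms. Then $E:=\{0\}\cup\bigcup_n(F_n\cup-F_n)$ is
admissible for $\R$. The Rudin--Shapiro construction (\cite{Ru59}) provides
signs $r_t=\pm1$ with
\[ \Big|\sum_{t\in F_n}r_te^{ity}\Big|\le\sqrt2\cdot2^n
\quad\text{for all } y\in\R. \]
Hence
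\[ S(f):=\sum_{n\ge1}3^{-n}\sum_{t\in F_n}r_t\Re f(t) \]
is a real even pseudomeasure on $E$. For any weight $m$, we obtain the
semicharacter $\phi(\mu)=\Delta_m(\mu)e^{iS(\log|\hat\mu|)}$.

Suppose that $\phi(\mu)=\prod_{t>0}|\hat\mu(t)|^{s_t}$ with
$\sum|s_t|<\infty$. Evaluate both sides on the Poisson measures with
$\hat\mu(t)=e^{\lambda(\cos ty-1)}$, $\lambda>0$. This gives
\[ \sum_{t>0}(\Im s_t)(\cos ty-1)
=\sum_{n\ge1}3^{-n}\sum_{t\in F_n}r_t(\cos ty-1), \]
and both series converge uniformly in $y$. Comparing Fourier--Bohr
coefficients, we find $\Im s_t=3^{-n}r_t$ for $t\in F_n$. This is impossible,
because $\sum_n(4/3)^n=\infty$.
\end{example}

\end{document}
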